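\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\newcommand{\snorm}[1]{\lVert#1\rVert}

\title{The spectrum of random contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a uniformly random $n\times n$ matrix of nonnegative integers with
prescribed row and column sums, all within a constant factor of some
$d\ge(\log n)^A$. We prove that the rescaled eigenvalue distribution of $X$ is
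almost surely asymptotic to that of a Gaussian matrix with an explicit variance
profile. There is no upper bound on $d$, and the margins may lie on either side
of Barvinok's phase transition. The same holds for $0/1$ matrices with tame
margins. For such margins this answers a question of Wu. In particular, random
magic squares obey the circular law.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mc A$ be either $\mb Z_{\ge0}$ (the \emph{integer case}) or $\{0,1\}$ (the
\emph{binary case}). Given vectors $r,r'$ of positive integers with the same sum,
let $\mc M(r,r')$ be the set of $n\times n$ matrices with entries in $\mc A$, row
sums $r_i$ and column sums $r'_k$. These are the \emph{contingency tables} with
margins $r,r'$. Binary tables are the adjacency matrices of digraphs, loops
allowed, with given degree sequences. Write $d$ for the average row sum, and put
\[\lambda=d/n,\qquad N=\min(d,n).\]
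We study the eigenvalues of a uniformly random $X\in\mc M(r,r')$. For a square
matrix $B$, let $\mu_B$ be the empirical distribution of its eigenvalues.

The answer is expressed through the maximum entropy model
\cite{Bar10a,Bar10b}. This is the matrix $Y$ with independent entries satisfying
\[\mb P[Y_{ik}=v]\propto(\alpha_i\beta_k)^v\qquad(v\in\mc A),\]
where $\alpha_i,\beta_k>0$ are chosen so that the \emph{typical table} $Z=\mb EY$
has margins $r,r'$. In the integer case $Y$ always exists. The variance of
$Y_{ik}$ is $Z_{ik}(1+Z_{ik})$ in the integer case and $Z_{ik}(1-Z_{ik})$ in the
binary case. Set
\[D^2=\frac1n\sum_{i,k}\on{Var}Y_{ik},\qquad V_{ik}=\frac{\on{Var}Y_{ik}}{D^2},\]
and let $G$ have independent centered real Gaussian entries with variances $V_{ik}$.

\begin{definition}
For $K\ge2$, the margins are \emph{$K$-admissible} if all $r_i,r'_k$ lie in
$[d/K,Kd]$. In the binary case we also require that $Y$ exists and is tame, meaning
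that $\lambda/K\le Z_{ik}\le\min(K\lambda,1-1/K)$ for all $i,k$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A=10^4$ and $c=1/3000$. Fix $K\ge2$ and $\varphi\in C_c^\infty(\mb C)$, and let
$n$ be sufficiently large. If the margins are $K$-admissible and $d\ge(\log n)^A$, then
\[\mb P\bigg[\Big|\int\varphi\,d\mu_{X/D}-\mb E\int\varphi\,d\mu_G\Big|>N^{-c}\bigg]
\le\exp(-N^c).\]
Consequently, along any sequence of such margins, $\mu_{X/D}-\mb E\mu_G\to0$ weakly,
almost surely.
\end{theorem}

\begin{remark}
Suppose that $Z_{ik}=O(\lambda)$ for all $i,k$, which is automatic for admissible
margins in the binary case and when $\lambda$ is small. Then $\mb E\mu_G$ is described
asymptotically by Cook, Hachem, Najim and Renfrew \cite{CHNR18}. It can be replaced by a
rotation-invariant measure on the disc whose squared radius is the spectral radius of
$V$. A smaller centered disc of radius $\varrho$ has mass $1-\langle u,Vv\rangle/n$,
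where $u,v$ is the positive solution of
\[u_i=\frac{(V^Tu)_i}{\varrho^2+(Vv)_i(V^Tu)_i},\qquad
v_i=\frac{(Vv)_i}{\varrho^2+(Vv)_i(V^Tu)_i},\qquad\sum_iu_i=\sum_iv_i.\]
\end{remark}

For constant margins $G$ is a real Ginibre matrix, so $\mb E\mu_G$ tends to the
uniform measure on the unit disc \cite{Ede97}.

\begin{corollary}\label{cor:magic}
Let $X$ be a uniformly random $n\times n$ magic square (a nonnegative integer matrix
with all row and column sums equal) with line sum $d\ge(\log n)^A$. Then
$X/\sqrt{d(1+d/n)}$ obeys the circular law almost surely. So does $X/\sqrt{d(1-d/n)}$
if $X$ is the adjacency matrix of a random $d$-regular digraph with
$(\log n)^A\le d\le n/2$.
\end{corollary}

Most of the work goes into the following bound for the smallest singular value $s_n$.

\begin{theorem}\label{thm:lsv}
Under the assumptions of Theorem~\ref{thm:main}, for every $w\in\mb C$ with
$|w|\le d/(2K)$ and every integer $a$ with $\log^2n\le a\le N^{1/400}$,
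\[\mb P[s_n(X-wI)\le(1+\lambda)n^{-7a}]\le e^{-a/2}.\]
\end{theorem}

\subsection{Background}
The circular law for matrices with i.i.d.\ entries was proved in full generality by Tao
and Vu \cite{TV10}. When both row and column sums are prescribed, the known eigenvalue
results concern constant margins. Chatterjee, Diaconis and Sly \cite{CDS10} conjectured
the circular law for uniformly random doubly stochastic matrices, and Nguyen
\cite{Ngu14} proved it. For $d$-regular digraphs, convergence in probability was shown
by Cook \cite{Coo19} when $d$ is at least polylogarithmic, and by Litvak, Lytova,
Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY21} for slowly growing $d$. He and
Huang \cite{HH26} recently established the oriented Kesten--McKay law for fixed $d$.

For other contingency tables, previous work determines the limiting \emph{singular
values}. Wu \cite{Wu20b} treated constant margins of linear size, and Lyu and Mukherjee
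\cite{LM24} treated dense tame margins. Wu \cite[Section~1.5]{Wu20a} posed the problem of
finding the eigenvalue distribution for non-uniform margins, and noted that there was not
even a conjectured limit. An additional difficulty is that integer tables undergo a phase
transition: even when all margins are of order $n$, some entries of $Z$ can be of order
$n$ \cite{Bar10a,DLP20}. Theorem~\ref{thm:main} covers this phase too. To our knowledge
Corollary~\ref{cor:magic} is also new for magic squares, as is its almost sure
convergence for regular digraphs.

Our method comes from the work of Jain, Sah and Sawhney \cite{JSS22}, who proved the
optimal lower tail bound for $s_n(X)$ when $X$ is a dense regular digraph. They expected
that bound to extend to complex shifts and to other dense tables. They do not address the
limiting spectrum or sparse tables. Theorem~\ref{thm:lsv} is weaker than their estimate
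where both apply. Its advantage is that it holds for unequal margins, for complex
shifts, and from polylogarithmic line sums upward.

\subsection{Overview of the proof}
By Girko's method, we must compare $\log|\det(X/D-z)|$ with its Gaussian counterpart. As
in \cite{CDS10,Coo19,DLP20,LM24}, events that are extremely unlikely for $Y$ are unlikely
for $X$. This handles a regularized determinant. Removing the regularization requires
Theorem~\ref{thm:lsv}, whose proof has four parts.

\noindent\textbf{Almost-constant vectors: }The comparison with $Y$ loses a factor
$n^{3n}$, which is too much for vectors that are constant outside a small set. We exclude
these by a weighted count of switchings that works at all densities.

\noindent\textbf{Switching along a path: }Cook \cite{Coo17} obtained independent
randomness by switching within disjoint pairs of rows. The key idea of \cite{JSS22} is to
switch each row with both of its neighbors in an ordering, on disjoint sets of columns.
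We adapt this to general tables. After conditioning, the \emph{partial sums} of the rows
become independent, and all but one of them can carry randomness.

\noindent\textbf{Quantiles and test vectors: }Each partial sum is random on its own set
of coordinates. Following \cite{JSS22}, we measure the arithmetic structure of a vector by
a quantile over these sets. In place of least common denominators and nets, we use the
replacement argument of Kahn, Koml\'os and Szemer\'edi \cite{KKS95} (see also
\cite{TV06}), applied one scale at a time. A structured vector is nearly orthogonal to $t$
sparse random test vectors with fair probability. These make $t$ rows redundant, and those
rows are much less likely to be nearly orthogonal to the vector. The argument needs almost
$t$ independent events from the $t$ rows, so disjoint pairs would not suffice. It does not
distinguish real from complex shifts.

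\noindent\textbf{The last row: }Once approximate null vectors are known to be
unstructured, we finish with a version of the partition argument of \cite{LLTTY19,JSS22}.

\subsection{Extensions}
Our bounds are uniform in $d$. For fixed $n$, a random magic square divided by $d$
converges in law to a uniformly random doubly stochastic matrix as $d\to\infty$, so
Theorem~\ref{thm:main} recovers Nguyen's theorem with a rate. We do not treat line sums
below $(\log n)^A$, margins of unbounded ratio, or binary margins that are not tame. We
have not optimized the exponents.

\subsection{Notation}
Throughout, the margins are $K$-admissible, $n$ is large, and $N\ge(\log n)^A$. Implied
constants, and constants called $C$, may depend on $K$. We write $\snorm{\cdot}$ for the
Euclidean and operator norms, $\snorm{\cdot}_{\on{HS}}$ for the Hilbert--Schmidt norm, and
$x\cdot y=\sum_kx_ky_k$. We fix
\begin{gather*}
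p=N/n,\qquad\ell=\lceil\lambda/(2K)\rceil,\qquad\lambda_0=1/(8K^4),\qquad
\eta_0=n^{-7\log n},\\
\delta=N^{-0.02},\qquad\gamma=N^{-0.9},\qquad h=\lceil N^{0.005}\rceil,\qquad
q=\lceil nN^{-0.13}\rceil,\qquad t=\lceil nN^{-0.11}\rceil.
\end{gather*}
Note that $\ell=1$ in the binary case. In Sections~\ref{sec:prelim}--\ref{sec:lsv} we fix
$w$ as in Theorem~\ref{thm:lsv} and put $M=(X-wI)/\ell$.

\subsection{Organization}
Section~\ref{sec:prelim} compares $X$ with $Y$ and excludes almost-constant vectors.
Section~\ref{sec:switch} constructs the switchings and the quantile.
Theorem~\ref{thm:lsv} is proved in Section~\ref{sec:lsv}, and Theorem~\ref{thm:main} in
Section~\ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}
Say that a cell with entry $v$ holds $\lfloor v/\ell\rfloor$ \emph{units}. We have
$\ell-1<\lambda/(2K)$ and $N\le d/\ell\le2KN$. Hence, for every table in $\mc M(r,r')$,
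\begin{equation}\label{eq:units}
\text{each row and column holds between $N/(2K)$ and $2K^2N$ units.}
\end{equation}
Also $\snorm X\le Kd$, so $\snorm M\lesssim n$.

\subsection{The typical table}
\begin{lemma}\label{lem:typical}
The following hold.
\begin{enumerate}
\item $Z_{ik}\gtrsim\lambda$. If $\lambda\le\lambda_0$, then $Z_{ik}\le2K^4\lambda$.
\item $\sum Z_{ik}^2\le K^2d^2$, and for $L\ge1$ at most $Kn/L$ rows of $Z$ have an entry
exceeding $L\lambda$.
\item $\mb P[Y_{ik}\ge\ell]\gtrsim p$ and $\max_v\mb P[Y_{ik}=v]\lesssim1/(1+\lambda)$.
\item $D\asymp\sqrt{d(1+\lambda)}\asymp\ell\sqrt N$ and $V_{ik}\gtrsim1/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the binary case everything follows from tameness. In the integer case
$Z_{ik}=\alpha_i\beta_k/(1-\alpha_i\beta_k)$. Relabel so that $\alpha_1$ and $\beta_1$ are
largest. Then $Z_{ik}\le\min(Z_{i1},Z_{1k})$, so $\sum Z_{ik}^2\le r_1r'_1$. Markov's
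inequality in the first column gives the rest of (2).

Next, $Z_{ik}\le(\alpha_i/\alpha_1)Z_{1k}$. Summing over $k$ gives
$\alpha_i\ge\alpha_1/K^2$, and likewise $\beta_k\ge\beta_1/K^2$. As $Z_{11}\ge\lambda$, we
have $\alpha_1\beta_1\ge\lambda/(1+\lambda)$, so $Z_{ik}\ge\lambda/(2K^4)$ if
$\lambda\le1$. As some entry of $Z$ is at most $\lambda$, we have
$\alpha_1\beta_1\le K^4\lambda$, which gives the upper bound in (1). If $\lambda\ge1$,
normalize so that $\alpha_1=\beta_1<1$. Then $Z_{ik}\le\alpha_i/(1-\alpha_i)$ for all $k$,
so $1/\alpha_i\le1+K/\lambda$, and similarly for $\beta_k$. Thus
$Z_{ik}\ge((1+K/\lambda)^2-1)^{-1}\gtrsim\lambda$.

Part (3) follows from (1) and $\mb P[Y_{ik}\ge v]=(Z_{ik}/(1+Z_{ik}))^v$. Part (4) follows
from (1) and (2).
\end{proof}

\subsection{Transference}
We use the following consequence of the main theorem of Br\"and\'en, Leake and Pak, which
allows arbitrary upper bounds on the cells.

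\begin{theorem}[{\cite[Theorem~2.1]{BLP23}}]\label{thm:blp}
In both the integer and the binary case,
\[|\mc M(r,r')|\ge\prod_{i=2}^n\frac1{e(r_i+1)}\prod_{k=1}^n\frac1{e(r'_k+1)}\cdot
\inf_{\alpha,\beta>0}
\frac{\prod_{i,k}\sum_{v\in\mc A}(\alpha_i\beta_k)^v}
{\prod_i\alpha_i^{r_i}\prod_k\beta_k^{r'_k}}.\]
\end{theorem}

\begin{lemma}[Transference]\label{lem:transfer}
Fix a row and a column, and let $B^\circ$ denote a matrix $B$ with these removed. Then
$\mb P[X^\circ\in\mc E]\le n^{3n}\,\mb P[Y^\circ\in\mc E]$ for every set $\mc E$.
\end{lemma}
\begin{proof}
The logarithm of the quotient in Theorem~\ref{thm:blp} is convex in
$(\log\alpha,\log\beta)$, and its gradient vanishes at the parameters defining $Y$. So the
infimum equals $1/\mb P[Y=B]$ for every $B\in\mc M(r,r')$. Such a $B$ is determined by
$B^\circ$. Applying Lemma~\ref{lem:typical}(3) to the $2n-1$ removed cells gives
\[\mb P[X^\circ=B^\circ]\le(e(Kd+1))^{2n-1}\,\mb P[Y=B]
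\le\Big(\frac{C(d+1)}{1+\lambda}\Big)^{2n-1}\mb P[Y^\circ=B^\circ],\]
and $(d+1)/(1+\lambda)\le n$.
\end{proof}

\begin{corollary}\label{cor:box}
For some $c_0=c_0(K)>0$, the following event $\mc D$ has probability at least $1-e^{-n}$.
Every submatrix of $X$ with $u,v\ge n/\log n$ rows and columns has at least $c_0puv$
entries that are at least $\ell$. In the binary case it also has at least $c_0uv$ zeros.
\end{corollary}
\begin{proof}
For a fixed submatrix of $Y^\circ$, the Chernoff bound gives failure probability
$\exp(-\Omega(nN/\log^2n))$. This beats the $4^n$ choices and the factor $n^{3n}$.
\end{proof}

\subsection{Invertibility with respect to a single vector}
\begin{definition}
A \emph{$(u,\eta)$-split} of $x\in\mb C^n$ is a set $S\subseteq[n]$ with
$u\le|S|\le n/2$ such that $|x_k-x_{k'}|>\eta$ whenever $k\in S$ and $k'\notin S$.
\end{definition}

\begin{lemma}\label{lem:single}
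Let $1\le u\le\delta n$ be an integer, and let $x$ be a fixed vector with a
$(u,\eta)$-split $S$. Then $\mb P[\mc D\cap\{\snorm{Mx}_\infty\le\eta/2\}]\le e^{-uh}$.
\end{lemma}
\begin{proof}
Put $m=uh$, so that $m=o(n)$ and $m=o(uN)$. Let $\mc E$ be the set of tables in the event.
From each $X\in\mc E$ we run a random sequence of $m$ switchings. We then bound the total
probability that arrives at any one table.

In the binary case, call a row \emph{saturated} if it has fewer than
$\min(c_0/2,1/4)n$ zeros outside $S$. By $\mc D$, fewer than $n/\log n$ rows are
saturated, and none is if $\lambda\le1/(4K)$. Either way, saturated rows hold $o(|S|N)$
units in the columns $S$. In the integer case no row is called saturated. Let $I$ consist
of the $\lfloor n/(4K)\rfloor$ unsaturated rows that hold the most units in $S$. By
\eqref{eq:units}, $I\times S$ holds $\Omega(uN)$ units.

\noindent\textbf{Forward: }Each step picks a uniformly random unit currently in
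$I\times S$, say in cell $(i,k)$. It then picks a uniformly random cell $(j,k')$ with entry
at least $\ell$, subject to the following conditions: $k'\notin S$; the row $j$ is outside
$I$ and has not been used before; and, in the binary case, the cells $(i,k')$ and $(j,k)$
are zero. We subtract $\ell$ from $(i,k)$ and $(j,k')$, and add $\ell$ to $(i,k')$ and
$(j,k)$.

There are always $\Omega(uN)$ units to choose from. The conditions on $(j,k')$ define a
rectangle with both sides $\Omega(n)$; in the binary case this uses that column $k$ has at
least $n/K$ zeros. The rows of this rectangle have not been changed, so $\mc D$ provides
$\Omega(nN)$ choices. Therefore a step that uses $(i,j,k,k')$ and produces the table $X'$
has conditional probability at most
\[\frac{C(\lfloor X'_{ik}/\ell\rfloor+1)}{unN^2}\,
\mathbf 1[X'_{ik'}\ge\ell]\,\mathbf 1[X'_{jk}\ge\ell].\]
For fixed $X',i,j$, the sum of this over $k,k'$ is $O(1/(un))$, by \eqref{eq:units}.

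\noindent\textbf{Backward: }Fix the final table, and let $R$ be the set of rows $i$ in
which it has $|(Mx)_i|>\eta/2$. An untouched row is not in $R$. A row touched exactly once
is in $R$, since its value changed by more than $\eta$. Only rows of $I$ can be touched
twice, and at most $m/2$ are. So the touched rows, of which there are at most $2m$, consist
of $R$ and at most $m/2$ others. This leaves at most $(2en/m)^{m/2}(2m)^{2m}$ possible
sequences of pairs $(i,j)$.

For each such sequence, sum over the column pairs, starting from the last step. We obtain
\[\frac{|\mc E|}{|\mc M(r,r')|}\le\Big(\frac{2en}m\Big)^{m/2}(2m)^{2m}
\Big(\frac C{un}\Big)^m\le\big(C'h\sqrt{m/n}\big)^m\le e^{-m},\]
because $h\sqrt{m/n}\le h^{3/2}\delta^{1/2}\lesssim N^{-0.0025}$.
\end{proof}

\subsection{Almost-constant vectors}
\begin{proposition}\label{prop:split}
Let $\mc N$ be the event that every unit vector $x\in\mb C^n$ with $\snorm{Mx}\le\eta_0$
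has a $(\delta n,\eta_0)$-split. Then $\mb P[\mc N^c]\le e^{-h/3}$. The same holds with
$M^T$ in place of $M$.
\end{proposition}
\begin{proof}
Let $\mf s_u$ be the minimum of $\snorm{Mx}$ over unit vectors that are constant on some
set of $n-u$ coordinates. We first claim that, for $1\le u\le n/3$ and $\eta\le n^{-2}$,
\begin{equation}\label{eq:split}
\text{if $\mf s_{u-1}>n^3\eta$, then every unit $x$ with $\snorm{Mx}\le\eta$ has a
$(u,\eta)$-split.}
\end{equation}
Join $k$ and $k'$ if $|x_k-x_{k'}|\le\eta$. Making $x$ constant on one component of this
graph moves it by at most $n^{3/2}\eta$. So a component with more than $n-u$ vertices would
give $\mf s_{u-1}\le2(\eta+\snorm Mn^{3/2}\eta)\le n^3\eta$. Hence all components have at
most $n-u$ vertices, and some union of components has size in $[u,n-u]$. This union or its
complement is the required split.

Put $\theta_j=n^{-4(j+1)}$. Since $|r_i-w|\ge d/(2K)$ for all $i$, we have
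$\mf s_0\ge1>\theta_0$. Let $u=2^j\le\delta n$ and $\eta=\theta_jn^{-3}$, and suppose that
$\mf s_{u-1}>\theta_j$ but $\mf s_{2u-1}\le\theta_{j+1}$. The unit vectors that are
constant on some set of $n-2u+1$ coordinates have an $(\eta/n^2)$-net of size at most
\[n^{2u}(3n^2/\eta)^{4u}=\exp(O(u\log^2n)).\]
Some point $x$ of this net has $\snorm{Mx}\le\eta/2$, and by \eqref{eq:split} it has a
$(u,\eta)$-split. By Lemma~\ref{lem:single} and a union bound, this occurs together with
$\mc D$ with probability at most $e^{-h/2}$.

Summing over $j$, with probability at least $1-e^{-h/3}$ we have
$\mf s_{2^j-1}>\theta_j>n^3\eta_0$ for the first $j$ with $2^j>\delta n$. Now apply
\eqref{eq:split}. The last assertion holds because $X^T$ is a uniformly random table with
admissible margins.
\end{proof}

\section{Rerandomization and quantiles of concentration}\label{sec:switch}
\subsection{Switching along a path}
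Let $g=\lfloor1/\lambda\rfloor$ if $\lambda\le\lambda_0$, and $g=2$ otherwise. Thus
$g\asymp1/p$ and $n/g\asymp N$. Choose the following uniformly at random, independently of
each other and of $X$:
\begin{itemize}
\item an ordering $\sigma$ of the rows;
\item subsets $B_1,\dots,B_n$ of $[n-1]$;
\item for each $i<n$, an ordering of the columns, cut into $\lfloor n/g\rfloor$
consecutive \emph{groups} of size $g$.
\end{itemize}

\begin{definition}
A \emph{bucket} of link $i$ consists of the cells in rows $\sigma(i),\sigma(i+1)$ whose
columns lie in $B_i\setminus B_{i+1}$ and in a given group for $i$. It is \emph{active} if
exactly two of its columns, $k<k'$, contain a nonzero entry of the bucket, and adding
\[(-1)^{\lfloor X_{\sigma(i)k}/\ell\rfloor}\,\ell\,
(e_{\sigma(i)}-e_{\sigma(i+1)})(e_k-e_{k'})^T\]
keeps all entries in $\mc A$. This addition is its \emph{flip}. Let $T_i$ be the set of
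pairs $(k,k')$ of the active buckets of link $i$, and put $T_n=\emptyset$.
\end{definition}

In row $\sigma(i)$, link $i$ uses only columns in $B_i$, while link $i-1$ uses only columns
outside $B_i$. So distinct buckets are disjoint. A flip preserves the margins of its bucket
and changes the parity of $\lfloor X_{\sigma(i)k}/\ell\rfloor$. The bucket therefore stays
active, and a second flip undoes the first. Hence the flips partition $\mc M(r,r')$ into
cubes, on each of which all the sets $T_i$ are constant.

Let $\mc F$ be the sigma-algebra generated by the auxiliary choices and the cube containing
$X$. Let $H$ be the matrix with rows $H_i=M_{\sigma(1)}+\dots+M_{\sigma(i)}$, where $M_j$ is
row $j$ of $M$. A flip in link $i$ changes only $H_i$. Thus, conditionally on $\mc F$,
\begin{equation}\label{eq:rows}
H_i=H_i^0+\sum_{(k,k')\in T_i}\xi_{ikk'}(e_k-e_{k'}),
\end{equation}
where $H_i^0$ is fixed and the $\xi_{ikk'}$ are independent and uniform on $\{0,1\}$. The
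pairs in $T_i$ are disjoint, and $|T_i|\lesssim N$. For all $x$ we have
$\snorm{Mx}/2\le\snorm{Hx}\le n\snorm{Mx}$.

\begin{lemma}[The sets $T_i$ are well spread]\label{lem:spread}
Let $\mc Q\in\mc F$ be the following event. For all disjoint $S,S'\subseteq[n]$ of size at
least $\delta n$, all but at most $q$ of the sets $T_i$ contain at least $N^{0.93}$ pairs
joining $S$ to $S'$. Then $\mb P[\mc Q^c]\le e^{-n}$.
\end{lemma}
\begin{proof}
Fix $\sigma,S,S'$, and construct the sets $T_i$ from $Y$ instead of $X$. Consider one link
$i\le n-2$. Reveal its first $\lfloor\delta n/(3g)\rfloor\gtrsim\delta N$ groups one at a
time, along with the relevant parts of $B_i,B_{i+1}$ and $Y$. At each step, at least
$\delta n/2$ columns of each of $S\setminus\{n\}$ and $S'\setminus\{n\}$ are unrevealed.

Take one such column from each set, and call the two columns $k<k'$. Both lie in the next
group with probability at least $g^2/(2n^2)$. Given that group, $(k,k')\in T_i$ provided
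that:
\begin{itemize}
\item $k,k'\in B_i\setminus B_{i+1}$, and the other columns of the group vanish in rows
$\sigma(i),\sigma(i+1)$;
\item $Y_{\sigma(i)k'}\ge\ell$, $Y_{\sigma(i+1)k}\ge\ell$, and
$\lfloor Y_{\sigma(i)k}/\ell\rfloor$ is even;
\item in the binary case, $Y_{\sigma(i+1)k'}=0$.
\end{itemize}
By Lemma~\ref{lem:typical}, this has probability $\Omega(p^2)$. A group contributes at most
one pair, so it contributes a pair joining $S$ to $S'$ with conditional probability
$\Omega(\delta^2g^2p^2)=\Omega(\delta^2)$. Since $\delta^3N=N^{0.94}$, the Chernoff bound
shows that the link has fewer than $N^{0.93}$ such pairs with probability at most
$\exp(-N^{0.93})$.

Links of the same parity are independent. So more than $q-2$ of the links $i\le n-2$ fail
with probability at most $2^{n+1}\exp(-N^{0.93}(q-2)/2)\le\exp(-nN^{0.7})$. These links do
not involve row $\sigma(n)$ or column $n$. Apply Lemma~\ref{lem:transfer} for each value of
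the auxiliary choices, and sum over the at most $4^n$ pairs $S,S'$.
\end{proof}

\subsection{Lazy walks}
Let $T$ be a set of disjoint pairs of columns. Let
$W_T=\sum_{(k,k')\in T}\omega_{kk'}(e_k-e_{k'})$, where the $\omega_{kk'}$ are independent,
equal to $\pm1$ with probability $\gamma/2$ each and to $0$ otherwise. For independent
uniform $\xi_{kk'}\in\{0,1\}$, define
\[\Lambda_T(x,\epsilon)=\sup_{\zeta\in\mb C}
\mb P\bigg[\Big|\sum_{(k,k')\in T}\xi_{kk'}(x_k-x_{k'})-\zeta\Big|\le\epsilon\bigg],
\qquad\rho_T(x,\epsilon)=\mb E\,e^{-\pi|W_T\cdot x|^2/\epsilon^2}.\]
Identifying $\mb C$ with $\mb R^2$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\rho_T(x,\epsilon)=\int_{\mb R^2}\prod_{(k,k')\in T}
\Big(1-2\gamma\sin^2\frac{\pi\langle\theta,x_k-x_{k'}\rangle}\epsilon\Big)
e^{-\pi|\theta|^2}\,d\theta.
\end{equation}
In particular, deleting pairs from $T$ cannot decrease $\rho_T$. The next comparison uses
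the level set method of Hal\'asz \cite{Hal77}, in the manner of \cite{KKS95,TV06}.

\begin{lemma}\label{lem:halasz}
If at least $Q$ pairs in $T$ have $|x_k-x_{k'}|\ge\epsilon$, then
$\Lambda_T(x,\epsilon)\lesssim\sqrt\gamma\,\rho_T(x,\epsilon)+e^{-\Omega(\gamma Q)}$.
\end{lemma}
\begin{proof}
Rescale so that $\epsilon=1$, and put
$F(\theta)=\sum_T\sin^2(\pi\langle\theta,x_k-x_{k'}\rangle)$. The function $\sqrt F$ is
continuous, even and subadditive. Esseen's inequality and \eqref{eq:fourier} give
\[\Lambda_T\lesssim\int_{|\theta|\le1}e^{-F/2}\,d\theta,\qquad
\rho_T\gtrsim\int_{|\theta|\le2}e^{-4\gamma F}\,d\theta.\]
Averaging over the unit disc, we find $\theta_*$ with $|\theta_*|\le1$ and
$F(\theta_*)\gtrsim Q$. Put $J=\lfloor1/(12\sqrt\gamma)\rfloor$ and
$m_*=\lfloor F(\theta_*)/(9J^2)\rfloor$.

For $1\le m\le m_*$, let $E_m=\{|\theta|\le1:F(\theta)\le m\}$. By continuity there are
points $\theta_0,\dots,\theta_{J-1}$ on the segment $[0,\theta_*]$ with
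$\sqrt{F(\theta_j)}=3j\sqrt m$. By subadditivity, the translates $E_m+\theta_j$ are
disjoint and lie in $\{|\theta|\le2:F(\theta)\le9J^2m\}$. Hence
$J|E_m|\lesssim e^{36\gamma J^2m}\rho_T\le e^{m/4}\rho_T$, and
\[\Lambda_T\lesssim\sum_{m=1}^{m_*}|E_m|e^{-m/2}+e^{-m_*/2}
\lesssim\rho_T/J+e^{-m_*/2}.\qedhere\]
\end{proof}

\subsection{The quantile}
\begin{definition}
Let $\rho^*(x,\epsilon)$ be the $(2q)$th largest of the numbers $\rho_{T_i}(x,\epsilon)$,
$i\in[n]$.
\end{definition}

\begin{corollary}\label{cor:quantile}
Assume $\mc Q$, and let $\epsilon\le\eta_0$ and $0\le b\le N^{0.01}$. If $x$ has a
$(\delta n,\eta_0)$-split and $\rho^*(x,\epsilon)\le2^{-b}$, then
$\Lambda_{T_i}(x,\epsilon)\le CN^{-0.45}2^{-b}$ for all but at most $3q$ indices $i$.
\end{corollary}
\begin{proof}
Discard the indices with $\rho_{T_i}>2^{-b}$, and those for which fewer than $N^{0.93}$
pairs cross the split. For the rest, apply Lemma~\ref{lem:halasz} with
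$\gamma Q=N^{0.03}$.
\end{proof}

\section{Singular value bound -- Proof of Theorem~\ref{thm:lsv}}\label{sec:lsv}
\subsection{Structured vectors}
Put $\epsilon_b=\eta_0n^{-5b}/2$. Let $\mc B_b$ be the event that some unit vector $x$ has
$\snorm{Hx}\le\epsilon_b$ and $\rho^*(x,\epsilon_b)>2^{-b}$. The event $\mc B_0$ is empty.
We show that the other events are unlikely by induction on $b$.

Given a subspace $E\subseteq\mb C^n$ of dimension $n-t$ and a set $I$ of $t$ rows, let
$x^{E,I}$ be a unit vector in $E$ minimizing $\sum_{i\notin I}|H_i\cdot x|^2$. We choose it
as a function of $E$ and the rows outside $I$.

\begin{lemma}\label{lem:volume}
For some $I$ we have $\snorm{Hx^{E,I}}\le n\min\{\snorm{Hx}:x\in E,\ \snorm x=1\}$.
\end{lemma}
\begin{proof}
Regard the rows as linear functionals on $E$. Among them, choose a basis of their span of
maximal volume. It has at most $n-t$ elements, so some $I$ avoids it. By Cramer's rule,
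every row is a combination of the basis with coefficients of modulus at most $1$. Hence
$\snorm{Hx}^2\le n^2\sum_{i\notin I}|H_i\cdot x|^2$ on $E$.
\end{proof}

\begin{proposition}\label{prop:step}
On $\mc Q$, for integers $0\le b\le N^{0.01}$, we have
$\mb P[\mc B_{b+1}\cap\mc B_b^c\cap\mc N\mid\mc F]\le e^{-t}$.
\end{proposition}
\begin{proof}
Fix a realization of $\mc F$ in $\mc Q$, and let $P$ be the conditional probability in
question.

\noindent\textbf{Test vectors: }Independently of $H$, generate $W_1,\dots,W_t$ as follows.
At step $j$, pick $i\in[n]$ uniformly. Let $T'$ consist of the pairs in $T_i$ that avoid
the supports of $W_1,\dots,W_{j-1}$, and let $W_j$ be a fresh copy of $W_{T'}$. These
vectors have disjoint supports.

Suppose that $\mc B_{b+1}$ holds, and fix a vector $x$ witnessing it. Call step $j$
\emph{successful} if
\[0<|\on{supp}W_j|\le N^{0.105}\qquad\text{and}\qquad|W_j\cdot x|\le n\epsilon_{b+1}.\]
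After any run of successful steps, at most $tN^{0.105}\le n/3$ columns have been used.
Apply $\mc Q$ to two disjoint sets of $\lceil\delta n\rceil$ unused columns. It shows that
$|T'|\ge N^{0.93}$ for all but $q$ choices of $i$. Also
$\rho_{T'}(x,\epsilon_{b+1})\ge\rho_{T_i}(x,\epsilon_{b+1})>2^{-b-1}$ for at least $2q$
choices of $i$. So at least $q$ choices have both properties. For each of these, the step
succeeds with probability at least
\[2^{-b-1}-e^{-\pi n^2}-e^{-N^{0.03}}-e^{-N^{0.1}}\ge2^{-b-2}.\]
The subtracted terms account for the Gaussian tail in $\rho_{T'}$, the event $W_j=0$, and
too large a support (recall that $\gamma|T'|\lesssim N^{0.1}$). Thus, given $H$, all steps
succeed with probability at least $(2^{-b-2}q/n)^t$.

\noindent\textbf{Redundant rows: }Suppose that $\mc B_{b+1}\cap\mc B_b^c\cap\mc N$ holds
and that all steps succeed. The $W_j$ are real and orthogonal, with norms at least $1$. So
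$E=\{v:W_j\cdot v=0\text{ for all }j\}$ has dimension $n-t$, and $x$ is within
$n^{3/2}\epsilon_{b+1}$ of $E$. Since $\snorm H\lesssim n^2$, some unit vector $v\in E$ has
$\snorm{Hv}\le n^4\epsilon_{b+1}$. By Lemma~\ref{lem:volume}, there is a set $I$ for which
$\hat x=x^{E,I}$ satisfies $\snorm{H\hat x}\le\epsilon_b$. Using $\mc N$ and $\mc B_b^c$,
we conclude that:
\begin{enumerate}
\item $\hat x$ has a $(\delta n,\eta_0)$-split, and $\rho^*(\hat x,\epsilon_b)\le2^{-b}$;
\item $|H_i\cdot\hat x|\le\epsilon_b$ for all $i\in I$.
\end{enumerate}

\noindent\textbf{Union bound: }Now fix $I$, and condition on the test vectors, assumed
nonzero, and on the rows of $H$ outside $I$. This determines $\hat x$, and whether (1)
holds. By \eqref{eq:rows}, the rows in $I$ are still independent. If (1) holds, then
Corollary~\ref{cor:quantile} bounds the probability of (2) by
$(CN^{-0.45}2^{-b})^{t-3q}$. Therefore
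\[P\cdot(2^{-b-2}q/n)^t\le\binom nt(CN^{-0.45}2^{-b})^{t-3q}.\]
Using $n/q\le N^{0.13}$ and $\binom nt\le(eN^{0.11})^t$, we get
$P\le(C'N^{-0.21})^t(2^bN)^{3q}$. Finally $q(b+\log N)=o(t)$, so $P\le e^{-t}$.
\end{proof}

\subsection{Unstructured vectors}
\begin{proof}[Proof of Theorem~\ref{thm:lsv}]
Put $\epsilon=n^{-6a}$. As $\ell\gtrsim1+\lambda$, it suffices to bound
$\mb P[s_n(M)\le\epsilon]$. Since $a\ge\log^2n$, we have $n\epsilon\le\epsilon_a$ and
$2\epsilon/\eta_0\le\epsilon_a$. Choose unit vectors $x,y$, as functions of $X$, with
$\snorm{Mx}=\snorm{y^TM}=s_n(M)$.

By Proposition~\ref{prop:split}, Lemma~\ref{lem:spread} and Proposition~\ref{prop:step},
outside an event of probability $O(e^{-h/3})$ the following is true: if
$s_n(M)\le\epsilon$, then both $x$ and $y$ have $(\delta n,\eta_0)$-splits, $\mc Q$ holds,
and $\rho^*(x,\epsilon_a)\le2^{-a}$. In that case Corollary~\ref{cor:quantile} gives
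$\Lambda_{T_i}(x,\epsilon_a)\le2^{-a}$ for all but $3q$ indices $i$.

The ordering $\sigma$ is independent of $y$. Reveal the pairs $(\sigma(2j-1),\sigma(2j))$
for $j\le\delta n/4$ in turn. Each crosses the split of $y$ with conditional probability at
least $\delta/3$. Since $q=o(\delta^2n)$, more than $3q$ of them cross, except with
probability $\exp(-\Omega(\delta^2n))$. So, outside an event of probability $O(e^{-h/3})$,
the inequality $s_n(M)\le\epsilon$ implies one of the events
\[\mc E_i=\{s_n(M)\le\epsilon,\quad|y_{\sigma(i)}-y_{\sigma(i+1)}|>\eta_0,\quad
\Lambda_{T_i}(x,\epsilon_a)\le2^{-a}\},\qquad i<n.\]

Fix $i$, and condition on $\mc F$ and on all rows of $H$ other than $H_i$. Suppose that
some value of $H_i$ makes $\mc E_i$ hold. Fix one such value $\tilde H_i$, with
corresponding matrix $\tilde M$ and vector $\tilde x$. For any other such value,
$M-\tilde M=(e_{\sigma(i)}-e_{\sigma(i+1)})(H_i-\tilde H_i)^T$. Hence
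\[\eta_0|(H_i-\tilde H_i)\cdot\tilde x|\le|y^TM\tilde x|+|y^T\tilde M\tilde x|
\le2\epsilon.\]
The vector $\tilde x$ is fixed, so by \eqref{eq:rows} this has conditional probability at
most $\Lambda_{T_i}(\tilde x,\epsilon_a)\le2^{-a}$. Altogether
$\mb P[s_n(M)\le\epsilon]\le n2^{-a}+O(e^{-h/3})\le e^{-a/2}$.
\end{proof}

\section{The limiting spectrum -- Proof of Theorem~\ref{thm:main}}\label{sec:limit}
Fix $R$ such that $\varphi$ is supported in $\{|z|\le R\}$. Constants may now depend on
$R$. For $|z|\le R$ and $0\le\eta\le1$, put
\[\Phi_\eta(B)=\frac1n\sum_{j=1}^n\psi_\eta(s_j(B-zI)),\qquad
\psi_\eta(\tau)=\tfrac12\log(\tau^2+\eta^2).\]
Thus $\Phi_0(B)=n^{-1}\log|\det(B-zI)|$. For $\eta>0$ we use four standard facts.
\begin{enumerate}
\item[(F1)] $\Phi_\eta$ is $(\eta\sqrt n)^{-1}$-Lipschitz for $\snorm{\cdot}_{\on{HS}}$,
by the Hoffman--Wielandt inequality.
\item[(F2)] If $B-B'$ has rank $m$, then
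$|\Phi_\eta(B)-\Phi_\eta(B')|\le(m/n)\log((\snorm B+\snorm{B'}+R+1)/\eta)$, by
interlacing.
\item[(F3)] $\Phi_\eta$ is a difference of two convex $O((\eta\sqrt n)^{-1})$-Lipschitz
functions. Indeed $\int|\psi_\eta''|\lesssim1/\eta$, so $\psi_\eta$ is a difference of two
even convex $O(1/\eta)$-Lipschitz functions; compare \cite{GZ00}.
\item[(F4)] The third derivative of $\Phi_\eta$ in any one entry is $O(1/(n\eta^3))$.
Indeed $\Phi_\eta(B)=(2n)^{-1}\log|\det(\mc H-\sqrt{-1}\,\eta)|$, where $\mc H$ is the
Hermitization of $B-zI$, and the resolvent has norm at most $1/\eta$.
\end{enumerate}

\subsection{The regularized determinant}
\begin{proposition}\label{prop:reg}
If $N^{-0.01}\le\eta\le1$, then
$\mb P[|\Phi_\eta(X/D)-\mb E\Phi_\eta(G)|>N^{-0.01}]\le e^{-n}$.
\end{proposition}
\begin{proof}
Put $L=N^{0.05}$. Delete the last row, the last column, and the rows in which $Z$ has an
entry exceeding $L\lambda$. For a matrix $B$, let $B^\flat$ be $B$ with the deleted cells
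set to zero. By Lemma~\ref{lem:typical}(2), $B-B^\flat$ has rank $O(n/L)$. Let $\hat X$ and
$\hat Y$ be $X^\flat$ and $Y^\flat$ with their entries capped at $L^2\ell$. We pass from
$X$ to $G$ in four steps, each with error $O(N^{-0.02})$.

\noindent\textbf{Truncation: }We have
$\mb P[Y^\flat_{ik}>v]\le\exp(-\Omega(v/(L\ell)))$ for $v\ge\ell$. So more than $n/\sqrt L$
entries of $Y^\flat$ are capped with probability at most
$(n^2e^{-\Omega(L)})^{n/\sqrt L}\le n^{-4n}$. By Lemma~\ref{lem:transfer}, $X-\hat X$ has
rank $O(n/\sqrt L)$ except with probability $n^{-n}$. Then (F2) gives
$|\Phi_\eta(X/D)-\Phi_\eta(\hat X/D)|\lesssim L^{-1/2}\log n$.

\noindent\textbf{Concentration: }The entries of $\hat Y/D$ are independent and lie in an
interval of length $O(L^2/\sqrt N)$. By (F3) and Talagrand's inequality for convex
Lipschitz functions \cite{Tal95},
\[\mb P[|\Phi_\eta(\hat Y/D)-\mb E\Phi_\eta(\hat Y/D)|>N^{-0.02}]
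\lesssim\exp(-\Omega(\eta^2nN^{0.96}/L^4))\le n^{-4n}.\]
By Lemma~\ref{lem:transfer}, $\Phi_\eta(\hat X/D)$ is within $N^{-0.02}$ of
$\mb E\Phi_\eta(\hat Y/D)$ except with probability $O(n^{-n})$. By (F1) and the tail bound
above, $\mb E\Phi_\eta(\hat Y/D)$ is within $e^{-\Omega(L)}$ of
$\mb E\Phi_\eta(Y^\flat/D)$.

\noindent\textbf{Gaussian replacement: }Replace the entries of $Y^\flat/D$ one at a time by
those of $Z^\flat/D+G^\flat$, which have the same means and variances. In either matrix,
the third absolute central moment of entry $(i,k)$ is
\[O((1+Z^\flat_{ik})V_{ik}/D)=O(LV_{ik}/\sqrt N).\]
Since $\sum V_{ik}=n$, Taylor's theorem and (F4) show that the expectation of $\Phi_\eta$
changes by $O(\eta^{-3}L/\sqrt N)$ in total.

\noindent\textbf{Removing the mean: }The entry $Z_{ik}$ is an increasing function of
$\alpha_i\beta_k$. So after sorting, the undeleted submatrix of $Z$ is monotone in both
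indices, with values in $[0,L\lambda]$. Put $m=\lceil\sqrt N\rceil$, and cut this submatrix
by a grid into at most $m\times m$ blocks with sides at most $2n/m$. Along each of the at
most $2m$ diagonals of blocks, the oscillations of the blocks sum to at most $L\lambda$.
Hence there is a blockwise constant matrix $Z'$, of rank at most $m$, with
\[\snorm{Z^\flat-Z'}_{\on{HS}}^2\le8n^2L^2\lambda^2/m\lesssim nD^2L^2/m.\]
By (F1) and (F2), the difference between $\mb E\Phi_\eta(Z^\flat/D+G^\flat)$ and
$\mb E\Phi_\eta(G)$ is
\[O\big(\eta^{-1}L/\sqrt m+(m/n+1/L)\log n\big).\qedhere\]
\end{proof}

\subsection{Small singular values of the Gaussian model}
\begin{lemma}\label{lem:gauss}
For $0<\eta\le1$, we have $0\le\mb E\Phi_\eta(G)-\mb E\Phi_0(G)\lesssim\eta^{1/3}$.
\end{lemma}
\begin{proof}
We use the distance method of \cite{TV10}. Let $P$ be an orthogonal projection of rank $m$
on $\mb C^n$. As a real-linear map on $\mb R^n$, it has norm at most $1$, rank at most
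$2m$, and squared Hilbert--Schmidt norm $m$. So at least $2m/3$ of its singular values are
at least $1/2$. Recall that $V_{ik}\gtrsim1/n$. By Anderson's inequality, the squared
distance from a row of $G-zI$ to a fixed complex subspace of codimension at least $m$
therefore stochastically dominates $\Omega(1/n)\cdot\chi^2_{\lceil2m/3\rceil}$.

Let $\nu(\tau)$ be the expected fraction of singular values of $G-zI$ in $[0,\tau]$. The
smallest singular value is at least $n^{-1/2}$ times the least distance from a row to the
span of the others. Taking $m=1$ thus gives $\nu(\tau)\lesssim n^2\tau$.

For $m\ge6$, delete $m$ rows. The sum of the inverse squared singular values of the
remaining matrix equals the sum of the inverse squared distances from each of its rows to
the span of the others. Its expectation is therefore $O(n^2/m)$. By interlacing,
$\nu(\tau)\le m/n+O(\tau^2n/m)$. For $\tau\le1/2$, choosing $m=\lceil\tau n\rceil+6$ gives
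$\nu(\tau)\lesssim\tau+1/n$.

The two bounds together give $\nu(\tau)\lesssim\tau^{1/3}$ for all $\tau>0$. Hence
\[\mb E\Phi_\eta(G)-\mb E\Phi_0(G)
=\int_0^\infty\frac{\eta^2\nu(\tau)}{\tau(\tau^2+\eta^2)}\,d\tau
\lesssim\eta^{1/3}.\qedhere\]
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=N^{-0.01}$ and $a=\lceil N^{1/2000}\rceil$, and fix $|z|\le R$. Since
$D/d\asymp N^{-1/2}$, Theorem~\ref{thm:lsv} applies with $w=Dz$. So, with probability at
least $1-2e^{-a/2}$, we have $s_n(X/D-zI)\ge n^{-8a}$, and the estimate of
Proposition~\ref{prop:reg} holds at the three scales $\eta$, $\sqrt\eta$ and $2\sqrt\eta$.

The difference $\psi_{2\sqrt\eta}-\psi_{\sqrt\eta}$ is nonnegative, and it is $\Omega(1)$ on
$[0,\sqrt\eta]$. Hence, by Lemma~\ref{lem:gauss}, the fraction of singular values of
$X/D-zI$ in $[0,\sqrt\eta]$ is at most a constant times
\[\Phi_{2\sqrt\eta}(X/D)-\Phi_{\sqrt\eta}(X/D)\lesssim\eta^{1/6}+N^{-0.01}
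\lesssim N^{-1/600}.\]
Each of these singular values contributes $O(a\log n)$ to $n(\Phi_\eta-\Phi_0)$, and each
of the others contributes at most $\eta$. Using $\log n\le N^{1/10000}$, we get
\[0\le\Phi_\eta(X/D)-\Phi_0(X/D)\lesssim N^{-1/600}a\log n+\eta=o(N^{-1/1000}).\]
Together with Proposition~\ref{prop:reg} and Lemma~\ref{lem:gauss}, this shows that
\begin{equation}\label{eq:potential}
\mb P[|\Phi_0(X/D)-\mb E\Phi_0(G)|>N^{-1/1000}]\le2e^{-a/2}\qquad(|z|\le R).
\end{equation}

We now integrate over $z$. For every matrix $B$,
\[\int\varphi\,d\mu_B=\frac1{2\pi}\int\Delta\varphi(z)\,\Phi_0(B)\,d^2z,\qquad
\int_{|z|\le R}\Phi_0(B)^2\,d^2z\lesssim\log^2(2+\snorm B).\]
By Fubini's theorem and Markov's inequality, the set of $z$ for which the event in
\eqref{eq:potential} occurs has area at most $e^{-a/4}$, except with probability
$O(e^{-a/4})$. By Cauchy--Schwarz, a set of that area contributes $O(e^{-a/8}\log n)$ to
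$\int|\Phi_0(X/D)-\mb E\Phi_0(G)|\,d^2z$. So, with probability $1-O(e^{-a/4})$,
\[\Big|\int\varphi\,d\mu_{X/D}-\mb E\int\varphi\,d\mu_G\Big|=O_\varphi(N^{-1/1000}).\]
This proves the stated bound with $c=1/3000$.

The bound is summable in $n$, because $N^c\ge\log^3n$. The measures $\mb E\mu_G$ are tight,
because $\mb E\int|z|^2\,d\mu_G\le\mb E\snorm G_{\on{HS}}^2/n=1$. Applying the
Borel--Cantelli lemma to a countable dense family of test functions gives the almost sure
convergence.
\end{proof}

\end{document}
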